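\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\sL{\mathsf L}
\def\sR{\mathsf R}
\def\oD{\overline D}

\begin{document}

\title{\bf The quantum algebra $U_q(\g)$ and \\ its rotation of order $h+1$\footnote{
{\bf Keywords}. Quantum group, equitable presentation, rotator, Coxeter number.
\hfil\break
{\bf 2020 Mathematics Subject Classification}. Primary: 17B37. Secondary: 17B67, 20G42.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
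\maketitle

\begin{abstract}
Ito, Terwilliger and Weng found an operator that cyclically permutes the three
equitable generators of $U_q(\mathfrak{sl}_2)$ on finite dimensional modules.
We extend their theorem to every symmetrizable Kac-Moody algebra $\g$.
We give generators and relations for a subalgebra $A$ of $U_q(\g)$ that, together
with the Cartan part, generates $U_q(\g)$. From $q$-exponentials and a Gaussian we
build an operator $\Omega$ on integrable modules, and we show that conjugation by
$\Omega$ is an automorphism of $A$. This automorphism has order $h+1$ if $\g$ is
simple with Coxeter number $h$, and infinite order if $\dim\g=\infty$.
In the first case $A$ has $\dim \g$ generators $x_{i,m}$ such that
$x_{i,0}=K_{2\omega_i}$ and
\[
\Omega^{-1}x_{i,m}\,\Omega=x_{i,m+1}\qquad\qquad (m\in\Z/(h+1)\Z),
\]
and $\Omega^{h+1}$ acts on the simple module $L(\lambda)$ as
$\pm q^{-(\lambda,\lambda+2\rho)}$. For $\g=\mathfrak{sl}_{n+1}$ we obtain a
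rotation invariant presentation of $A$ by diagonals of a $(2n+4)$-gon.
We also treat roots of unity, using divided powers.
\end{abstract}

\section{The algebra $U_q(\g)$}

Throughout, $\g$ is the Kac-Moody algebra of an indecomposable symmetrizable
generalized Cartan matrix $(a_{ij})$, indexed by $I=\{1,\ldots,n\}$.
Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put $b_{ij}=-a_{ij}$
for $i\ne j$. Fix a lattice $P$ with a nondegenerate symmetric $\Q$-valued form,
linearly independent $\alpha_i\in P$, and $\omega_i\in P$, such that
\[
(\alpha_i,\alpha_j)=d_ia_{ij},\qquad (\omega_i,\alpha_j)=d_i\delta_{ij},\qquad
\lambda(i):=(\lambda,\alpha_i)/d_i\in\Z\quad(\lambda\in P).
\]
Put $\rho=\sum_i\omega_i$, and write $s_i$ for the simple reflections.
We say that $\g$ has {\it finite type} if $\dim\g<\infty$. In that case $P$ is the
weight lattice, $w_0$ is the longest element of the Weyl group, and $h$ is the
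Coxeter number, so that $\dim\g=n(h+1)$.

We work over a field $\K$. Except in Section 8, the scalar $q\in\K^\times$ is not a
root of unity. We fix a root $q^{1/N}\in\K$ for which all the rational powers of $q$
below are defined, and put $q_i=q^{d_i}$. If $\g$ is not of finite type, we assume
that $\K\supseteq \Q$ and that $q$ is transcendental over $\Q$.
Left and right multiplication by an element $u$ are written $\sL_u$ and $\sR_u$.

\begin{definition}\rm
The algebra $U=U_q(\g)$ has generators $E_i,F_i$ $(i\in I)$ and $K_\mu$ $(\mu\in P)$.
With $K_i=K_{\alpha_i}$, the relations are $K_0=1$, $K_\mu K_{\lambda}=K_{\mu+\lambda}$,
\[
K_\mu E_j=q^{(\mu,\alpha_j)}E_jK_\mu,\quad
K_\mu F_j=q^{-(\mu,\alpha_j)}F_jK_\mu,\quad
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
and the $q$-Serre relations, which we write in factored form: for $i\neq j$ and $b=b_{ij}$,
\begin{equation}\label{serre}
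\prod_{m=0}^{b}\bigl(\sL_{E_i}-q_i^{b-2m}\sR_{E_i}\bigr)E_j=0,\qquad
\prod_{m=0}^{b}\bigl(\sL_{F_i}-q_i^{b-2m}\sR_{F_i}\bigr)F_j=0 .
\end{equation}
\end{definition}

A $U$-module $V$ is {\it integrable} if $V=\bigoplus_{\lambda\in P}V_\lambda$, with
$K_\mu$ acting on $V_\lambda$ as $q^{(\mu,\lambda)}$, and all $E_i,F_i$ act locally
nilpotently. Equations between operators are understood to hold on every integrable
module. We use three standard facts from \cite{Jantzen}, \cite{Lusztig}; their proofs
do not depend on the choice of $P$.
\begin{enumerate}
\item[(U1)] Multiplication gives $U^-\otimes U^0\otimes U^+\cong U$. Here $U^0$ has basis
$\{K_\mu\}$, and $U^+$, $U^-$ are presented by the $E_i$, respectively the $F_i$, and (\ref{serre}).
\item[(U2)] For each $i$, an integrable module is a direct sum of {\it $i$-strings}.
These are finite dimensional simple modules for $E_i,F_i,K_i^{\pm1}$ that are spanned by weight vectors.
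\item[(U3)] An element of $U$ that vanishes on all integrable modules is zero
\cite[5.11]{Jantzen}, \cite[3.5.4]{Lusztig}. In finite type, every integrable module is a sum of
finite dimensional simple modules $L(\lambda)$, $\lambda$ dominant.
\end{enumerate}

For a scalar $t$, elements $u,v$, and a locally nilpotent operator $T$, put
\[
\{u,v\}_t=\frac{t\,uv-t^{-1}vu}{t-t^{-1}},\qquad
\exp_t(T)=\sum_{k\ge0}\frac{t^{k(k-1)/2}}{[k]_t^!}\,T^k,
\]
where $[k]_t^!=\prod_{m=1}^k(t^m-t^{-m})/(t-t^{-1})$. The following is the rank one
theorem that we extend. It is also an ingredient in our proof.

\begin{theorem}\label{itw}
{\rm \cite[Theorem 2.1, Lemmas 5.8, 5.9, Theorem 7.5]{ITW}}
Let $E,F,K^{\pm1}$ satisfy the relations of $U_t(\mathfrak{sl}_2)$, where $t$ is not a root of unity. Put
\[
x=K,\qquad y=K^{-1}+(t-t^{-1})F,\qquad z=K^{-1}-t(t-t^{-1})K^{-1}E .
\]
Then $\{x,y\}_t=\{y,z\}_t=\{z,x\}_t=1$. Consider the simple module on which $K$ has
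eigenvalues $t^m,t^{m-2},\ldots,t^{-m}$. Let $\Psi_0$ act on the $t^r$-eigenspace as
$t^{(m^2-r^2)/2}$, and put $\Omega_0=\exp_t(-tKF)\,\Psi_0\exp_t(E)$. On this module,
\begin{gather*}
y=\exp_t(-tKF)\,x^{-1}\exp_t(-tKF)^{-1},\qquad z=\exp_t(E)^{-1}x^{-1}\exp_t(E),\\
\Omega_0^{-1}x\,\Omega_0=y,\qquad \Omega_0^{-1}y\,\Omega_0=z,\qquad \Omega_0^{-1}z\,\Omega_0=x .
\end{gather*}
\end{theorem}

We have rescaled the operator $\Psi$ of \cite{ITW} by a constant. The assumption
${\rm char}(\K)\ne2$ is used there only to decompose a module into simple ones, so it is not needed here.

\section{An equitable presentation for each orientation}

Let $\Gamma$ be an acyclic orientation of the Dynkin graph, in which $i\neq j$ are joined
when $b_{ij}\ne0$. We write $i\to j$ for its arrows. Define the following elements of $U^0$:
\[
\kappa_i=K_{\omega_i},\quad x_i=\kappa_i^2,\quad
\pi_i=\prod_{j:\,i\to j}\kappa_j^{b_{ji}},\quad
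\nu_i=\prod_{j:\,j\to i}\kappa_j^{b_{ji}},\quad
g_i=\frac{x_i}{K_i\pi_i\nu_i},\quad \gamma_i=g_i^2 .
\]
We have $g_i=K_{\theta_i}$, where $\theta_i=\sum_ja_{ji}\omega_j-\alpha_i$ is orthogonal to every
$\alpha_j$. So $g_i$ is central and independent of $\Gamma$. In finite type $g_i=1$.
Observe that $\kappa_i$ commutes with $E_j,F_j$ for $j\neq i$, while
$\kappa_iE_i=q_iE_i\kappa_i$ and $\kappa_iF_i=q_i^{-1}F_i\kappa_i$.

\begin{definition}\rm
Put $y_i=Y_i+f_i$ and $z_i=Z_i+e_i$, where
\begin{align*}
Y_i&=\gamma_ix_i^{-1}\pi_i^2, & f_i&=(q_i-q_i^{-1})\,g_i\pi_iF_i,\\
Z_i&=\gamma_ix_i^{-1}\nu_i^2, & e_i&=-q_i(q_i-q_i^{-1})\,\gamma_ix_i^{-1}\nu_iE_i .
\end{align*}
Let $\mathcal R$ be the central subalgebra generated by the $\gamma_i^{\pm1}$; in finite type
$\mathcal R=\K$. Let $A=A_\Gamma$ be the $\mathcal R$-subalgebra of $U$ generated by all $x_i,y_i,z_i$.
\end{definition}

Clearly $A$ and $U^0$ together generate $U$. Let $x,y,z$ be formed as in Theorem \ref{itw} from
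$t=q_i$ and $(E,F,K)=(\nu_i^{-1}E_i,\nu_iF_i,K_i)$. Then
\begin{equation}\label{scale}
x_i=g_i\pi_i\nu_i\,x,\qquad y_i=g_i\pi_i\nu_i^{-1}y,\qquad z_i=g_i\pi_i^{-1}\nu_i\,z,
\end{equation}
and $g_i,\pi_i,\nu_i$ commute with $x,y,z$. For $n=1$ the three factors in front equal $1$,
so we recover the equitable generators of \cite{ITW}.

When $u$ is one of $x_i,y_i,z_i,Y_i,Z_i$ and $b\ge0$, define
\[
D^b_u=\prod_{m=1}^b\frac{q_i^{2m}\sL_u-\sR_u}{q_i^{2m}-1},\qquad\qquad
\oD^b_u=\prod_{m=1}^b\frac{q_i^{2m}\sR_u-\sL_u}{q_i^{2m}-1}.
\]
For example $D^1_u(v)=\{u,v\}_{q_i}$ and $\oD^1_u(v)=\{v,u\}_{q_i}$.

\begin{theorem}\label{pres}
The $\mathcal R$-algebra $A$ is presented by the generators $x_i,y_i,z_i$ and the following
relations, in which $i\ne j$.
\begin{enumerate}
\item[\rm (A1)] $x_i$ commutes with $x_j,y_j,z_j$.
\item[\rm (A2)] $\{x_i,y_i\}_{q_i}=\gamma_i\pi_i^2$, \quad $\{y_i,z_i\}_{q_i}=\gamma_i$, \quad
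$\{z_i,x_i\}_{q_i}=\gamma_i\nu_i^2$.
\item[\rm (A3)] If $i\to j$ then $\{z_j,y_i\}_{p}=Y_iZ_j$, where $p=q_i^{b_{ij}}$.
Otherwise $y_i$ commutes with $z_j$.
\item[\rm (A4)] Let $u$ stand for either of the letters $y,z$. Then $u_i$ commutes with
$D^{b_{ij}}_{u_i}(u_j)$ if $i\to j$, with $\oD^{b_{ij}}_{u_i}(u_j)$ if $j\to i$, and with $u_j$ if $b_{ij}=0$.
\end{enumerate}
Each right-hand side in {\rm (A2)}, {\rm (A3)} is an element of $\mathcal R$ times a monomial in
$x_1,\ldots,x_n$ with nonnegative exponents.
\end{theorem}
\begin{proof}
The last assertion holds because for $i\to j$ the element $x_j$ divides $\pi_i^2$ and $x_i$ divides $\nu_j^2$.
Relation (A1) is clear, and (A2) follows from (\ref{scale}).
If $i\to j$ then
\[
Y_ie_j=p^2e_jY_i,\qquad f_iZ_j=p^2Z_jf_i,\qquad f_ie_j=p^2e_jf_i .
\]
Otherwise the same holds with $p^2$ replaced by $1$. This gives (A3).

For (A4) we may assume that $b=b_{ij}>0$. Put $t=q_i$, and put $\varepsilon=1$ if $i\to j$ and
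$\varepsilon=-1$ if $j\to i$. The relation to be proved is
\begin{equation}\label{a4}
\prod_{m=0}^b\bigl(\sL_{u_i}-t^{-2\varepsilon m}\sR_{u_i}\bigr)u_j=0 .
\end{equation}
Write $u_l=T_l+r_l$, meaning $Y_l+f_l$ or $Z_l+e_l$. Then $T_ir_i=\tau r_iT_i$, with $\tau=t^2$ for $y$ and
$\tau=t^{-2}$ for $z$. Suppose that $T_iw=\tau^kwT_i$. Then
$(\sL_{u_i}-\tau^k\sR_{u_i})w=(\sL_{r_i}-\tau^k\sR_{r_i})w$, and this element satisfies the same hypothesis
with $k+1$ in place of $k$. Hence
\begin{equation}\label{tele}
\prod_{m=k}^{k+b}\bigl(\sL_{u_i}-\tau^m\sR_{u_i}\bigr)w=\prod_{m=k}^{k+b}\bigl(\sL_{r_i}-\tau^m\sR_{r_i}\bigr)w .
\end{equation}
If $\tau=t^{-2\varepsilon}$, then $T_j$ and $r_j$ commute with $T_i$. So (\ref{tele}) applies to both with $k=0$,
and the factor $m=b$ on its right side kills $T_j$. If $\tau=t^{2\varepsilon}$, then $T_j$ commutes with $u_i$,
and (\ref{tele}) applies to $r_j$ with $k=-b$. In either case (\ref{a4}) reduces to
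\begin{equation}\label{twserre}
\prod_{m=0}^b\bigl(\sL_{r_i}-t^{-2\varepsilon m}\sR_{r_i}\bigr)r_j=0 .
\end{equation}
Move the factors from $U^0$ to the left in $r_i^sr_jr_i^{b+1-s}$. Up to a unit of $U^0$ that is independent of $s$,
the result is $t^{-\varepsilon bs}$ times the same word in the $F$'s, or in the $E$'s. So (\ref{twserre}) is (\ref{serre}).

Now let $\hat A$ be the algebra defined by (A1)--(A4). Using (A1)--(A3) and induction on the number of letters
$y,z$, we see that $\hat A$ is spanned over $\mathcal R$ by products $y_B\,x^a\,z_C$. Here $B,C$ are words in $I$,
and $x^a$ is a monomial in the $x_i$. By (U1) and the rescaling of words just used, the $f_i$ generate an algebra
whose defining relations are (\ref{twserre}) and $f_if_j=f_jf_i$ for $b_{ij}=0$. The same is true of the $e_i$.
These relations have the same form as (A4). So we may restrict $B$ and $C$ to sets of words for which the $F_B$ and the
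$E_C$ are bases of $U^-$ and $U^+$. The image of $y_Bx^az_C$ in $U$ is $F_B\,c\,x^aE_C$ plus terms of smaller total
degree in the $E$'s and $F$'s, where $c$ is a unit of $U^0$ depending only on $B,C$. The monomials $x^a$ are linearly
independent over $\mathcal R$, since $(\theta_i,\alpha_j)=0$. By (U1) the map $\hat A\to U$ is injective.
\end{proof}

\section{The operators $\Omega_i$}

For the orientation $\Gamma$ define
\[
n_i^-=-q_iK_i\nu_iF_i=-q_ig_i^{-1}x_i\pi_i^{-1}F_i,\qquad n_i^+=\nu_i^{-1}E_i,\qquad X_i^\pm=\exp_{q_i}(n_i^\pm).
\]
By (U2), (\ref{scale}) and Theorem \ref{itw},
\begin{equation}\label{conj}
y_i=X_i^-\,Y_i\,(X_i^-)^{-1},\qquad\qquad z_i=(X_i^+)^{-1}Z_i\,X_i^+ .
\end{equation}

\begin{definition}\rm
Let $\Psi_i$ act on $V_\lambda$ as the scalar $q^{-(\omega_i,\lambda)(\alpha_i-\theta_i,\lambda)/d_i}$, and put
\[
\Omega_i=\exp_{q_i}(-q_ig_i^{-1}x_iF_i)\;\Psi_i\;\exp_{q_i}(E_i).
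\]
These operators do not depend on $\Gamma$.
\end{definition}

For $j\ne i$, a comparison of eigenvalues gives
\begin{equation}\label{psi}
\Psi_iF_j\Psi_i^{-1}=\kappa_i^{-b_{ij}}F_j,\qquad\qquad \Psi_iE_j\Psi_i^{-1}=\kappa_i^{b_{ij}}E_j .
\end{equation}
The operator $\Omega_i$ commutes with $\mathcal R$, with $x_j$ for $j\neq i$, and with $\Omega_j$ if $b_{ij}=0$.

In the rest of this section and in Section 4, {\it $i$ is a source of $\Gamma$}. We let $\Gamma'$ be the orientation
obtained by reversing the arrows at $i$, and we mark the elements attached to $\Gamma'$ by a prime. Thus
$\nu_i=\pi_i'=1$ and $\nu_i'=\pi_i$, while
\[
\pi_j'=\kappa_i^{b_{ij}}\pi_j,\qquad \nu_j=\kappa_i^{b_{ij}}\nu_j'\qquad(j\ne i).
\]
In this notation $\Omega_i=X_i'^-\Psi_iX_i^+$.

\begin{lemma}\label{rot}
We have
$\Omega_i^{-1}x_i\,\Omega_i=y_i$, \ $\Omega_i^{-1}y_i'\,\Omega_i=z_i$, \ $\Omega_i^{-1}z_i'\,\Omega_i=x_i$.
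\end{lemma}
\begin{proof}
We work on one $i$-string, where $g=g_i$ and $\pi=\pi_i$ are scalars. Form $x,y,z,\Psi_0,\Omega_0$ from
$E_i,F_i,K_i$. Let $\Phi$ act on the $s$th weight space from the top as $\pi^{-s}$, so that
$\Phi^{-1}F_i\Phi=\pi F_i$ and $\Phi^{-1}E_i\Phi=\pi^{-1}E_i$. On passing from weight $\lambda$ to $\lambda-\alpha_i$,
the eigenvalue of $\Psi_i$ is multiplied by
\[
q^{(2\omega_i-\theta_i,\lambda)}q_i^{\lambda(i)-2}=\pi\,q_i^{2\lambda(i)-2}.
\]
The same is true of $\Phi^{-1}\Psi_0$. Hence $\Omega_i$ is a scalar multiple of $\Phi^{-1}\Omega_0$. By (\ref{scale}),
\[
\Phi\,(x_i,\,y_i',\,z_i')\,\Phi^{-1}=(g\pi x,\ g\pi^{-1}y,\ g\pi z),\qquad
(y_i,\,z_i,\,x_i)=(g\pi y,\ g\pi^{-1}z,\ g\pi x).
\]
Now apply Theorem \ref{itw}.
\end{proof}

Call an operator $T$ {\it upper} if $(T-1)V_\lambda\subseteq\sum_{\mu>\lambda}V_\mu$ for all $\lambda$,
in the dominance order. Define {\it lower} similarly. Each of these classes is closed under products, and only the
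identity belongs to both.

\begin{lemma}\label{S}
The operator $S_i=\Omega_iX_i^-$ maps $V_\lambda$ onto $V_{s_i\lambda}$. Moreover $S_i=X_i'^+\Omega_i$.
\end{lemma}
\begin{proof}
Put $S'=X_i'^+\Omega_i$. By Lemma \ref{rot} and (\ref{conj}) we have $S_i^{-1}x_iS_i=Y_i$ and $S'x_iS'^{-1}=Z_i'$.
On an $i$-string, $x_i=g\pi K_i$ and $Y_i=Z_i'=g\pi K_i^{-1}$. So both $S_i$ and $S'$ reflect the weights of the string.
Therefore $S'S_i^{-1}=X_i'^+\cdot S_i(X_i^-)^{-1}S_i^{-1}$ preserves weights. It is also upper, so it equals $1$.
\end{proof}

\begin{lemma}\label{pass}
For $j\ne i$ and $b=b_{ij}$ the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm (i)] The map $a\mapsto (\Psi_iX_i^+)\,a\,(\Psi_iX_i^+)^{-1}$ sends $n_j^-\mapsto n_j'^-$ and $y_j\mapsto x_i^{-b}y_j'$.
\item[\rm (ii)] The map $a\mapsto (X_i'^-\Psi_i)^{-1}a\,(X_i'^-\Psi_i)$ sends $n_j'^+\mapsto n_j^+$ and $z_j'\mapsto x_i^{-b}z_j$.
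\end{enumerate}
\end{lemma}
\begin{proof}
Neither $\pi_j$ nor $\nu_j'$ involves $\kappa_i$. So $n_j^-$ and $y_j$ commute with $E_i$, while $n_j'^+$ and $z_j'$
commute with $x_iF_i$. It remains to conjugate by $\Psi_i$, and this is done by (\ref{psi}).
\end{proof}

\section{Conjugation formulae}

We next show that conjugation by $\Omega_i$ turns the remaining generators into polynomials.
The $q$-exponential series involved are truncated by the relations (A4).

\begin{lemma}\label{trunc}
Assume that $(u,T,\Delta)$ is $(y_i',Y_i',\oD)$ or $(z_i,Z_i,D)$. Let $X$ be $X_i'^-$ in the first case and
$(X_i^+)^{-1}$ in the second. If $w\in U$ commutes with $T$, and $\Delta^b_u(w)$ commutes with $u$, then
$\Delta^b_u(w)=X\,T^bw\,X^{-1}$.
\end{lemma}
\begin{proof}
By (\ref{conj}) we have $u=XTX^{-1}$. Expand $X^{-1}wX=\sum_{k\ge0}W_k$, where $W_k$ has degree $k$ in the argument of the
$q$-exponential. The sum is finite on each vector, and $W_0=w$. We have $TW_k=\tau^kW_kT$, with $\tau=q_i^2$ in the first
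case and $\tau=q_i^{-2}$ in the second. Therefore
\[
X^{-1}\Delta_u^b(w)X=\sum_{k\ge 0}\Delta_T^b(W_k)=T^bw+\sum_{k>b}c_kW_kT^b
\]
for some scalars $c_k$. By hypothesis the left side commutes with $T$. The operator $T$ is diagonalizable, and $W_k$
multiplies its eigenvalues by $\tau^k$. Since $\tau$ is not a root of unity, the last sum vanishes.
\end{proof}

\begin{proposition}\label{formulae}
For $j\ne i$ and $b=b_{ij}$,
\begin{align*}
\Omega_i^{-1}y_j'\,\Omega_i&=D^b_{y_i}(y_j), & \Omega_i\,y_j\,\Omega_i^{-1}&=\gamma_i^{-b}\,\oD^b_{y_i'}(y_j'),\\
\Omega_i\,z_j\,\Omega_i^{-1}&=\oD^b_{z_i'}(z_j'), & \Omega_i^{-1}z_j'\,\Omega_i&=\gamma_i^{-b}D^b_{z_i}(z_j).
\end{align*}
\end{proposition}
\begin{proof}
We have $Y_i'=Z_i=\gamma_ix_i^{-1}$. By (A1) and (A4), Lemma \ref{trunc} applies to $w=y_j'$ in its first case and to $w=z_j$ in
its second. Combined with Lemma \ref{pass}, it gives the two formulae on the right. Next we claim that
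\begin{equation}\label{inv}
D^b_{x_i}\oD^b_{y_i'}(y_j')=\gamma_i^by_j',\qquad\qquad \oD^b_{x_i}D^b_{z_i}(z_j)=\gamma_i^bz_j .
\end{equation}
Expand $\oD^b_{y_i'}(y_j')$ by degree in $f_i'$. The term of degree $0$ is $Y_i'^{\,b}y_j'$, and $D^b_{x_i}$ sends it to
$\gamma_i^by_j'$. The term $W$ of degree $k$, where $1\le k\le b$, satisfies $x_iW=q_i^{-2k}Wx_i$, so $D^b_{x_i}$ kills it.
This proves the first equation of (\ref{inv}). The second is obtained in the same way, by expanding in $e_i$.
Now apply $\Omega_i^{-1}(\cdot)\Omega_i$ to the first equation and $\Omega_i(\cdot)\Omega_i^{-1}$ to the second.
By Lemma \ref{rot} and the formulae on the right, we get the formulae on the left.
\end{proof}

\begin{corollary}\label{sigmai}
There is an $\mathcal R$-algebra isomorphism $\sigma_i:A_{\Gamma'}\to A_\Gamma$ such that
$\sigma_i(a)=\Omega_i^{-1}a\,\Omega_i$ for all $a\in A_{\Gamma'}$.
\end{corollary}
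\begin{proof}
Use Lemma \ref{rot}, Proposition \ref{formulae} and (U3).
\end{proof}

\section{The operator $\Omega$}

Number the vertices so that $i\to j$ implies $i<j$.

\begin{definition}\rm
Put $X_\Gamma^\pm=X_n^\pm\cdots X_1^\pm$ and $\Psi=\Psi_1\cdots\Psi_n$. We define
\[
\Omega=\Omega_\Gamma=X^-_\Gamma\,\Psi\,X^+_\Gamma
=\exp_{q_n}(n_n^-)\cdots\exp_{q_1}(n_1^-)\;\Psi\;\exp_{q_n}(n_n^+)\cdots\exp_{q_1}(n_1^+).
\]
\end{definition}

If $b_{ij}=0$ then $n_i^\pm$ commutes with $n_j^\pm$, so these operators depend only on $\Gamma$.
In finite type, $\Psi$ acts on $V_\lambda$ as $q^{-(\lambda,\lambda)}$.

\begin{lemma}\label{prod}
We have $\Omega=\Omega_n\cdots\Omega_1$. If $i$ is a source of $\Gamma$ then $\Omega_{\Gamma'}=\Omega_i\Omega_\Gamma\Omega_i^{-1}$.
\end{lemma}
\begin{proof}
For $l\le k$ put $m_{lk}=-q_lg_l^{-1}x_l\bigl(\prod_{l<j\le k}\kappa_j^{-b_{jl}}\bigr)F_l$. We claim that
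\[
\Omega_k\cdots\Omega_1=\exp_{q_k}(m_{kk})\cdots\exp_{q_1}(m_{1k})\;\Psi_k\cdots\Psi_1\;X_k^+\cdots X_1^+ .
\]
The element $E_{k+1}$ commutes with each $m_{lk}$. By (\ref{psi}) we have
$\Psi_{k+1}m_{lk}=m_{l,k+1}\Psi_{k+1}$ and $E_{k+1}\Psi_k\cdots\Psi_1=\Psi_k\cdots\Psi_1n^+_{k+1}$.
So the claim follows by induction on $k$. Since $m_{ln}=n_l^-$, this proves the first assertion.
For the second, number $i$ first in $\Gamma$ and last in $\Gamma'$.
\end{proof}

A {\it source sequence} from $\Gamma$ to $\Gamma^*$ is a sequence $i_1,\ldots,i_k$ such that $i_1$ is a source of
$\Gamma$, $i_2$ is a source after the arrows at $i_1$ are reversed, and so on, the final orientation being $\Gamma^*$.
For example, $1,\ldots,n$ is a source sequence from $\Gamma$ to $\Gamma$.

\begin{lemma}\label{long}
Let $i_1,\ldots,i_k$ be a source sequence from $\Gamma$ to $\Gamma^*$ such that the expression $w=s_{i_k}\cdots s_{i_1}$ is reduced.
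Put $G=\Omega_{i_k}\cdots\Omega_{i_1}$ and $S=S_{i_k}\cdots S_{i_1}$. Then the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm (i)] $GS^{-1}$ is upper.
\item[\rm (ii)] If $\g$ has finite type and $w=w_0$, then $G=S\,(X^-_\Gamma)^{-1}=(X^+_{\Gamma^*})^{-1}S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one step, from $\Gamma$ to $\Gamma'$ at a source $i$. By Lemma \ref{S},
\begin{equation}\label{one}
\Omega_i=S_i(X_i^-)^{-1}=(X_i'^+)^{-1}S_i .
\end{equation}
We may take $X_i^\pm$ as the rightmost factor of $X_\Gamma^\pm$, and $X_i'^\pm$ as the leftmost factor of $X^\pm_{\Gamma'}$.
Moving the other factors by Lemma \ref{pass}, we get
\begin{align}
\Omega_iX_\Gamma^-&=X^-_{\Gamma'}\,\Psi_iX_i^+X_i^-=X^-_{\Gamma'}\,(X_i'^-)^{-1}S_i,\label{two}\\
X^+_{\Gamma'}\Omega_i&=X_i'^+X_i'^-\Psi_i\,X_\Gamma^+=S_i(X_i^+)^{-1}\,X_\Gamma^+.\label{three}
\end{align}
Apply (\ref{one})--(\ref{three}) at every step, and collect the factors $S_{i_l}$ on one side.
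Since the expression for $w$ is reduced, the roots $s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ and
$s_{i_k}\cdots s_{i_{l+1}}\alpha_{i_l}$ are positive. So each conjugated $q$-exponential remains upper or lower. We obtain
\[
G=SB^-=B^+S,\qquad GX_\Gamma^-=X^-_{\Gamma^*}C^-S,\qquad X^+_{\Gamma^*}G=SC^+X^+_\Gamma,
\]
with $B^+,C^+$ upper and $B^-,C^-$ lower. This proves (i). If $w=w_0$, then conjugation by $S$ exchanges upper and lower. So each of
\[
B^-X_\Gamma^-=S^{-1}(X^-_{\Gamma^*}C^-)S,\qquad\qquad X^+_{\Gamma^*}B^+=S(C^+X_\Gamma^+)S^{-1}
\]
is both upper and lower, and hence equals $1$. This proves (ii).
\end{proof}

The next theorem is the main result of the paper. For $n=1$ we have $h+1=3$, and the elements $x_{1,0},x_{1,1},x_{1,2}$
below are the generators $x,y,z$ of \cite{ITW}.

\begin{theorem}\label{main}
The automorphism $\sigma=\sigma_1\cdots\sigma_n$ of $A$ satisfies
\[
\Omega^{-1}a\,\Omega=\sigma(a)\qquad\qquad(a\in A)
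\]
on every integrable module. Put $x_{i,m}=\sigma^m(x_i)$ for $i\in I$ and $m\in\Z$. Then the following {\rm (i)--(iv)} hold.
\begin{enumerate}
\item[\rm (i)] In finite type, the $x_{i,m}$ generate $A$.
\item[\rm (ii)] In finite type, $\Omega^{h+1}$ commutes with $U$. Consequently $x_{i,m+h+1}=x_{i,m}$, and conjugation by $\Omega$
cyclically permutes $x_{i,0},x_{i,1},\ldots,x_{i,h}$.
\item[\rm (iii)] In finite type, the order of $\sigma$ is exactly $h+1$.
\item[\rm (iv)] If $\dim\g=\infty$, then $\sigma$ has infinite order.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{prod} and Corollary \ref{sigmai}.

Assume that $\g$ has finite type. If $i$ is a source and is numbered first, then
$\Omega_i^{-1}x_i\Omega_i=\Omega^{-1}x_i\Omega$. By Lemma \ref{prod}, the map $\sigma_i$ therefore sends
$x'_{i,m}\mapsto x_{i,m+1}$, and $x'_{j,m}\mapsto x_{j,m}$ for $j\ne i$. It also intertwines $\sigma'$ with $\sigma$.
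Any two orientations of a tree are connected by reversals at sources and sinks \cite{BGP}.
So it suffices to prove (i)--(iii) when $I=I_+\sqcup I_-$ and every arrow goes from $I_+$ to $I_-$.

Put $\Omega_\pm=\prod_{i\in I_\pm}\Omega_i$, so that $\Omega=\Omega_-\Omega_+$. An alternating product of $h$ factors
$\prod_{i\in I_\pm}s_i$ is a reduced expression for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bourbaki}.
Divide the $2h+2$ factors of $\Omega^{h+1}=(\Omega_-\Omega_+)^{h+1}$ into groups of $h$, $2$ and $h$:
\[
\Omega^{h+1}=G_2\,\Omega_{\Gamma^*}\,G_1 .
\]
Here $\Gamma^*$ is $\Gamma$ if $h$ is even, and the opposite orientation if $h$ is odd. The product $G_1$ comes from a
source sequence from $\Gamma$ to $\Gamma^*$, and $G_2$ from a source sequence from $\Gamma^*$ to $\Gamma$.
Lemma \ref{long}(ii) gives
\begin{equation}\label{G}
G_1=S^{(1)}(X_\Gamma^-)^{-1}=(X^+_{\Gamma^*})^{-1}S^{(1)},\qquad
G_2=S^{(2)}(X_{\Gamma^*}^-)^{-1}=(X^+_{\Gamma})^{-1}S^{(2)},
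\end{equation}
where $S^{(1)}$ and $S^{(2)}$ map $V_\lambda$ onto $V_{w_0\lambda}$.

(i) By Lemma \ref{rot} we have $y_i=x_{i,1}$ for $i\in I_+$ and $z_j=x_{j,-1}$ for $j\in I_-$.
Define $l^*$ by $\omega_{l^*}=-w_0\omega_l$. For $i\in I_+$ and $j\in I_-$, equations (\ref{conj}) and (\ref{G}) give
\[
y_j=X^-_\Gamma x_j^{-1}(X^-_\Gamma)^{-1}=G_1^{-1}x_{j^*}G_1,\qquad
z_i=(X^+_\Gamma)^{-1}x_i^{-1}X^+_\Gamma=G_2\,x_{i^*}G_2^{-1}.
\]
For some $k$, the operator $G_1$ is $\Omega^k$ or $\Omega_+\Omega^k$, and $G_2$ is $\Omega^k$ or $\Omega^k\Omega_-$.
Moreover $\Omega_+^{-1}x_l\Omega_+\in\{x_l,x_{l,1}\}$ and $\Omega_-x_l\Omega_-^{-1}\in\{x_l,x_{l,-1}\}$.
So every generator of $A$ is among the $x_{l,m}$.

(ii) Since $\Omega_{\Gamma^*}=X^-_{\Gamma^*}\Psi X^+_{\Gamma^*}$, equation (\ref{G}) gives
\begin{equation}\label{SPS}
\Omega^{h+1}=S^{(2)}\,\Psi\,S^{(1)} .
\end{equation}
Thus $\Omega^{h+1}$ preserves weight spaces, so it commutes with $U^0$ and in particular with the $x_i$.
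It also commutes with $\Omega$, and hence with every $x_{i,m}$. By (i) it commutes with $U$.

(iii) Suppose that the order $d$ of $\sigma$ is a proper divisor of $h+1$, so that $2d\le h+1$.
Then $\Omega^d$ commutes with the $x_i$, and so it preserves the weight spaces of $L(\rho)$. Put $c=s_n\cdots s_1$.
If $2d\le h$, the expression $c^d$ is reduced. By Lemma \ref{long}(i), $\Omega^d$ sends a highest weight vector to a vector with a
nonzero component of weight $c^d\rho\ne\rho$, a contradiction. If $2d=h+1$, then $\Omega^d=\Omega_-G_1$.
By (\ref{G}), $G_1$ sends a lowest weight vector to a highest weight vector. The operator $\Omega_-$ changes weights only by
combinations of the $\alpha_j$ with $j\in I_-$, whereas $2\rho$ involves every simple root. This is again a contradiction.

(iv) Here the expression $c^d$ is reduced for every $d\geq 1$, by \cite{Speyer}. Let $v$ be a highest weight vector of an integrable
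module with highest weight $\rho$. By Lemma \ref{long}(i), $\Omega^dv$ has a nonzero component of weight $c^d\rho$.
Since $c^d\rho-\rho$ is a nonzero element of the root lattice, $\Omega^d$ fails to commute with some $x_i$.
\end{proof}

\begin{note}\rm
In finite type with $\Gamma$ bipartite, the proof shows that the generators in Theorem \ref{pres} are among the $x_{i,m}$.
Adjoin the formulae that express the other $x_{i,m}$ in terms of these, and apply all powers of $\sigma$.
The result is a finite presentation of $A$ on $\dim\g$ generators $x_{i,m}$ that is invariant under $m\mapsto m+1$.
In Section 7 we give a closed form for type $A$.
\end{note}

\section{The action of $\Omega^{h+1}$ on $L(\lambda)$}

In this section $\g$ has finite type. We write ${\rm ht}$ for the sum of the coefficients in the basis of simple roots.

\begin{theorem}\label{scalar}
The operator $\Omega^{h+1}$ acts on $L(\lambda)$ as the scalar
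\[
(-1)^{{\rm ht}(\lambda-w_0\lambda)}\,q^{-(\lambda,\lambda+2\rho)} .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{main}(ii) it acts as a scalar, and by Lemma \ref{prod} we may assume that $\Gamma$ is bipartite.
We evaluate (\ref{SPS}) on a highest weight vector, enlarging $\K$ if further roots of $q$ are needed.
Put $\varphi(\mu)=\sum_j(\omega_j,\mu)^2/(2d_j)$.

Let $v$ have weight $\mu$ and satisfy $E_iv=0$. Put $m=\mu(i)$ and $v'=F_i^mv/[m]^!_{q_i}$, so that $E_i^mv'/[m]^!_{q_i}=v$.
By Lemma \ref{S}, $S_iv$ is the component of weight $s_i\mu$ in $\Omega_iv$, and $S_iv'$ is the component of weight $\mu$ in
$\Omega_iv'$. With $a=(\omega_i,\mu)$, the definition of $\Omega_i$ gives
\[
S_iv=(-1)^mq^{am}q_i^{-m(m+1)/2}\,v',\qquad\qquad S_iv'=q^{-am}q_i^{m(m-1)/2}\,v .
\]
Since $\varphi(\mu)-\varphi(s_i\mu)=am-d_im^2/2$, this becomes
\begin{equation}\label{updown}
S_iv=(-1)^mq^{\varphi(\mu)-\varphi(s_i\mu)}q_i^{-m/2}\,v',\qquad
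S_iv'=q^{\varphi(s_i\mu)-\varphi(\mu)}q_i^{-m/2}\,v .
\end{equation}
Start from a highest weight vector, and perform the step $v\mapsto v'$ along a reduced word for $w_0$.
We reach a lowest weight vector that does not depend on the word, by the quantum Verma identities \cite[39.3.7]{Lusztig}.
Along any such word, $\sum m={\rm ht}(\lambda-w_0\lambda)$ and $\sum d_im=(\lambda-w_0\lambda,\rho)=2(\lambda,\rho)$.
Use the first equation of (\ref{updown}) for $S^{(1)}$. Use the second for $S^{(2)}$, along the reverse of its word.
The terms in $\varphi$ cancel, and the remaining factors give $(-1)^{{\rm ht}(\lambda-w_0\lambda)}q^{-2(\lambda,\rho)}$.
Finally $\Psi$ contributes $q^{-(w_0\lambda,w_0\lambda)}=q^{-(\lambda,\lambda)}$.
\end{proof}

\begin{note}\rm
Up to the sign, this scalar is the value of the ribbon element. For $\mathfrak{sl}_2$ it agrees with \cite[Corollary 8.5]{ITW},
once the normalization of $\Psi$ is taken into account. On the natural module for $\mathfrak{sl}_3$, with $1\to2$,
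\[
\Omega=q^{-2/3}\begin{pmatrix}1&1&0\\-1&0&q^{1/3}\\ q^{-1/3}&0&0\end{pmatrix},\qquad\qquad \Omega^4=q^{-8/3}.
\]
\end{note}

\section{The polygon presentation for $U_q(\mathfrak{sl}_{n+1})$}

Take $\g=\mathfrak{sl}_{n+1}$, with $d_i=1$ and the orientation $1\to2\to\cdots\to n$. Then $h+1=n+2$.
We abbreviate $\{u,v\}=\{u,v\}_q$ and put $x_0=x_{n+1}=1$, so that $\pi_i^2=x_{i+1}$ and $\nu_i^2=x_{i-1}$.

Label the vertices of a convex $(2n+4)$-gon cyclically by $\Z/(2n+4)\Z$. A {\it chord} $\langle a,b\rangle=\langle b,a\rangle$ joins
two vertices of opposite parity. Apart from the sides, there are $n(n+2)=\dim\g$ chords.
Two chords {\it cross} if they are distinct and meet in the interior of the polygon.

\begin{theorem}\label{polygon}
The algebra $A$ is presented by the chords and the following relations.
\begin{enumerate}
\item[\rm (i)] Each side is equal to $1$.
\item[\rm (ii)] Chords that do not cross commute.
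\item[\rm (iii)] If $a,b,c,d$ are distinct and in increasing cyclic order, with $a\equiv b\not\equiv c\equiv d \pmod 2$, then
\[
\frac{q\,\langle a,c\rangle\langle b,d\rangle-q^{-1}\langle b,d\rangle\langle a,c\rangle}{q-q^{-1}}
=\langle b,c\rangle\langle d,a\rangle .
\]
\end{enumerate}
The isomorphism sends $\langle 2m,2m+2i+1\rangle\mapsto x_{i,m}$. Thus conjugation by $\Omega$ rotates the polygon through two vertices.
\end{theorem}
\begin{proof}
By Theorem \ref{main}(ii), the formula $\langle 2m,2m+2i+1\rangle=\sigma^m(x_i)$, $0\le i\le n+1$, assigns a well defined element of $A$ to
each chord. Relation (i) holds. To identify the chords, put
\[
y_{jj}=y_j,\quad z_{jj}=z_j,\qquad y_{jk}=\{y_{j,k-1},y_k\},\quad z_{jk}=\{z_j,z_{j+1,k}\}\qquad(j<k),
\]
and $y_{j,j-1}=z_{j,j-1}=1$. Let a superscript $(k)$ denote the image under $\sigma_1\cdots\sigma_k$ of a generator for the orientation
reached after $k$ reversals. By Lemma \ref{rot} and Proposition \ref{formulae}, step $k$ has the following effect, where
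$u\in\{y,z\}$ and $|j-k|=1$:
\begin{gather*}
x_k^{(k)}=y_k^{(k-1)},\qquad y_k^{(k)}=z_k^{(k-1)},\qquad z_k^{(k)}=x_k^{(k-1)},\\
u_j^{(k)}=\{u_k^{(k-1)},u_j^{(k-1)}\},\qquad u_j^{(k-1)}=\{u_j^{(k)},u_k^{(k)}\}.
\end{gather*}
The other generators are unchanged. Hence $\sigma(x_k)=y_{1k}$ and $\sigma(z_n)=x_n$. For $k<n$,
\[
\sigma(u_k)=u_k^{(k+1)}=\{u_{k+1}^{(k)},u_k^{(k)}\}=u_{k+1}^{(k-1)}=u_{k+1}.
\]
By downward induction on $j$ we get $\sigma(z_{jn})=\{z_{j+1},x_{j+1}\}=x_j$ for $j<n$. It follows that
\begin{equation}\label{chords}
x_i=\langle0,2i+1\rangle,\qquad y_{jk}=\langle 2j,2k+3\rangle,\qquad z_{jk}=\langle 2j-1,2k+2\rangle ,
\end{equation}
for $1\le i\le n$ and $1\le j\le k\le n$. These are all the chords other than the sides.

To verify (ii) and (iii), we apply a power of $\sigma$ and assume that one of the two chords is $x_i$.
It crosses $y_{jk}$ or $z_{jk}$ exactly when $j\le i\le k$. So (ii) follows from (A1), and (iii) says that
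\begin{equation}\label{cross}
\{x_i,y_{jk}\}=y_{j,i-1}\,x_{k+1},\qquad \{z_{jk},x_i\}=x_{j-1}\,z_{i+1,k}\qquad(j\le i\le k).
\end{equation}
For $j=k$ this is (A2). We proceed by induction on $k-j$. If $a$ and $b$ commute, then the four maps
$\{a,\cdot\}$, $\{\cdot,a\}$, $\{b,\cdot\}$, $\{\cdot,b\}$ commute. Hence
\[
\{x_k,y_{jk}\}=\{y_{j,k-1},\{x_k,y_k\}\}=y_{j,k-1}x_{k+1},
\]
and for $i<k$,
\[
\{x_i,y_{jk}\}=\{\{x_i,y_{j,k-1}\},y_k\}=\{y_{j,i-1}x_k,\,y_k\}=y_{j,i-1}x_{k+1}.
\]
Likewise $\{z_{jk},x_j\}=\{\{z_j,x_j\},z_{j+1,k}\}=x_{j-1}z_{j+1,k}$, and for $i>j$ we have
$\{z_{jk},x_i\}=\{z_j,\,x_jz_{i+1,k}\}=x_{j-1}z_{i+1,k}$. This proves (\ref{cross}).

Conversely, let $\mathcal P$ be the algebra defined by (i)--(iii), and name its chords by (\ref{chords}).
The recursions for $y_{jk}$ and $z_{jk}$ are instances of (iii), so the $x_i,y_i,z_i$ generate $\mathcal P$.
Relations (A1)--(A3) are instances of (ii) and (iii). Relation (A4) holds because $u_{i,i+1}$ crosses neither $u_i$ nor $u_{i+1}$,
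and $u_i$ does not cross $u_j$ for $|i-j|>1$. By Theorem \ref{pres} we obtain a surjection $A\to\mathcal P$.
Its composite with the map $\mathcal P\to A$ constructed above is the identity, so both maps are isomorphisms.
\end{proof}

For $n=1$ the generators are the three long diagonals of a hexagon, and (iii) gives the three equitable relations of \cite{ITW}.

\section{Roots of unity}

Let $\g$ have finite type, let $\K$ be any field, and let $q^{1/N}\in\K^\times$ be arbitrary.
For the algebra $U$ itself, Theorem \ref{itw} fails at a root of unity. Indeed, suppose that $q^2$ has order $d>1$.
For each $\xi\neq0$, the algebra $U_q(\mathfrak{sl}_2)$ has a $d$-dimensional highest weight module on which $x$ has eigenvalues
$\xi q^{-2j}$ and $y$ has eigenvalues $\xi^{-1}q^{2j}$, for $0\le j<d$. If $\xi^{2d}\ne1$, then $x$ and $y$ are not conjugate.

The remedy is to use divided powers. Let $V$ be a finite dimensional unital module for Lusztig's modified algebra $\dot U_\K$.
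Thus $V$ is graded by $P$ and carries operators $E_i^{(k)}$, $F_i^{(k)}$. We let $K_\mu$ act on $V_\lambda$ as $q^{(\mu,\lambda)}$.
Each term of our $q$-exponentials is a divided power times some $\pm q^rK_\mu$. The same holds for their inverses, since
$\exp_t(T)^{-1}=\exp_{t^{-1}}(-T)$. So $\Omega_i^{\pm1}$ and $\Omega^{\pm1}$ act on $V$.

\begin{theorem}\label{roots}
On the module $V$, the operator $\Omega^{h+1}$ commutes with $\dot U_\K$. Assume further that $q_i^2\neq1$ for all $i$, and that
$q_i^{2m}\ne1$ whenever $1\le m\le b_{ij}$. Then Lemma \ref{rot} and Proposition \ref{formulae} hold on $V$.
The operators $x_{i,m}$ that these formulae define satisfy $\Omega^{-1}x_{i,m}\Omega=x_{i,m+1}$ and $x_{i,m+h+1}=x_{i,m}$.
\end{theorem}
\begin{proof}
Let $\mathbf v$ be an indeterminate and put $\mathcal A=\Z[\mathbf v^{\pm1/N}]$. By \cite[\S23.3, \S31.2]{Lusztig}, $V$ is a sum of
homomorphic images of modules $\K\otimes_{\mathcal A}M$. Here $M$ is the standard $\mathcal A$-form of the tensor product of a simple
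lowest weight module and a simple highest weight module over $\Q(\mathbf v^{1/N})$.
Our operators are compatible with base change and with module homomorphisms. By Theorem \ref{main}, $\Omega^{h+1}$ preserves weights and
commutes with the divided powers on $M$. The identities in Lemma \ref{rot} and Proposition \ref{formulae} hold on $M$ after we invert
the denominators in $D^b$ and $\oD^b$. These denominators are nonzero in $\K$ by assumption. So all the assertions pass to $V$.
\end{proof}

In the simply laced case, with $d_i=1$, the extra assumption is just $q^2\ne1$.

\section{Remarks}

We close by describing the earlier work on which we have drawn.

\begin{remark}\rm
The equitable presentation of $U_q(\mathfrak{sl}_2)$, and the shape ``$q$-exponential, Gaussian, $q$-exponential'' of $\Omega$, are due to
Ito, Terwilliger and Weng \cite{ITW}. Terwilliger studied such operators further under the name {\it rotator} \cite{fduq}, and related them to
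the Lusztig operators \cite{TerL}. Lemma \ref{S} is a version of that relation. All of this concerns rank one, and we know of no earlier
rotator in higher rank.
\end{remark}

\begin{remark}\rm
The closest result in higher rank is Terwilliger's equitable presentation of $U_q(\g)$ \cite{TerKM}. Its generators are
$K_i^{\pm1}$, $K_i^{-1}+(q_i-q_i^{-1})F_i$ and $K_i^{-1}-q_i(q_i-q_i^{-1})K_i^{-1}E_i$. For $n\geq2$ the $K_i$ commute, but the
elements of the second family do not. So no automorphism carries the first family to the second.
Theorem \ref{pres} differs from \cite{TerKM} in using fundamental weights and an orientation. The device of multiplying $E_i$ and $F_i$
by Cartan elements that depend on a Coxeter element, and the resulting relations (\ref{twserre}), are due to Sevostyanov \cite{Sev}.
\end{remark}

\begin{remark}\rm
The passage from $\Gamma$ to $\Gamma'$ is modelled on the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP}.
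The formulae in Proposition \ref{formulae} resemble Lusztig's braid group action \cite{Lusztig}, and its extension by Kashiwara, Kim, Oh and
Park \cite{KKOP} to the algebras of Hernandez and Leclerc \cite{HL}. Lemma \ref{long}(ii) equates a product of $q$-exponentials over the
positive roots with a product over the simple roots. It is an operator form of Reineke's quantum dilogarithm identity \cite{Reineke}.
\end{remark}

\begin{remark}\rm
The chords in Section 7 are the diagonals that Baur and Marsh \cite{BM} use to describe the $2$-cluster category of type $A_n$.
That category is $3$-Calabi-Yau, and Gorsky and Haiden \cite{GH} attach a Hall algebra to categories of this kind.
This picture guided our choice of generators. We expect that in finite type $A$ is such a Hall algebra, with $\sigma^{\pm1}$ given by the
Auslander-Reiten translation. We have not proved this, and nothing above depends on it.
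\end{remark}

\end{document}
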